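# Stable solitary pulses in the stabilized Kuramoto–Sivashinsky system, with and without dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Kuramoto–Sivashinsky–Korteweg–de Vries equation, linearly coupled to an advection–diffusion equation, is considered on the infinite line. Stable solitary pulses were predicted in this model by Malomed, Feng and Kawahara from a momentum balance and simulations. We prove the prediction for weak gain and loss: the balance equation selects two exact pulses, of which the smaller is unstable and the larger is asymptotically stable against all sufficiently small square-integrable perturbations. We further prove that stable pulses exist, on an open set of gain and loss coefficients, for every group-velocity mismatch and every dispersion coefficient, including zero. Earlier studies had indicated that they are absent at large positive mismatch and at zero dispersion. The dispersionless pulses emerge from a codimension-two point, which is found in closed form.

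## 1. Introduction

Long waves on falling films, flame fronts and other active media are commonly modeled by

$$u_t+uu_x+\beta u_{xxx}=-\alpha u_{xx}-\gamma u_{xxxx},\qquad \alpha,\gamma>0. \tag{1}$$

This is the Kuramoto–Sivashinsky (KS) equation if $\beta=0$, and its combination with the Korteweg–de Vries (KdV) equation otherwise. Near the KdV limit, the existence, spectra and long-time persistence of its solitary pulses have been studied in Refs. [1]. On the infinite line these pulses are unstable, because the zero background is.

To remove this instability, Malomed, Feng and Kawahara [2] introduced a second, lossy field:

$$u_t+uu_x+\beta u_{xxx}-v_x=-\alpha u_{xx}-\gamma u_{xxxx},\qquad v_t+cv_x-u_x=\Gamma v_{xx}. \tag{2}$$

Here $\Gamma>0$, and $c$ is the group-velocity mismatch. The reflection $(u,v)(x)\mapsto(-u,v)(-x)$ reverses the signs of $\beta$ and $c$. Together with a common rescaling of $x$ and $t$, it reduces any $\beta\ne0$ to $\beta=1$.

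For a wave with velocity $s$ we write

$$d=s-c,\qquad \sigma=c+d-1/d,\qquad d_0=\tfrac12\big(\sqrt{c^2+4}-c\big).$$

Thus $\sigma=0$ at $d=d_0$, and $\sigma>0$ for $d>d_0$. If $\beta=1$ and $\alpha=\gamma=\Gamma=0$, there are solitons

$$u=3\sigma\,\mathrm{sech}^2\big(\tfrac12\sqrt\sigma\,(x-st)\big),\qquad v=-u/d. \tag{3}$$

In Ref. [2], a formal momentum balance selected two of them, and simulations showed the larger one to be stable. Two limitations were also reported. The stability region closed at $c\approx0.3$, as illustrated there for $\gamma=0.05$, and a minimum amount of dispersion appeared to be necessary. A sequel on periodic waves [3] concluded from simulations that the model with $\beta=c=0$ has no stable pulses. Later mathematical work on system (2) has concerned well-posedness and control; see, e.g., Refs. [4]. We know of no earlier proof that it has a stable pulse.

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and scalar product of $L^2(\mathbb R)$. We call a pulse $\Phi(x-st)$ *stable* if, whenever $\delta=\|(u,v)(0)-\Phi\|$ is small enough, there is a $C^1$ shift $y(t)$ such that $W(t)=(u,v)(\cdot+st+y(t),t)-\Phi$ obeys

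$$\sup_{t\ge0}\|W(t)\|\le C\delta,\qquad \|W(t)\|_{L^\infty}+|\dot y(t)|\to0\quad(t\to\infty). \tag{4}$$

No spatial weight is imposed on the perturbation. We call the pulse *unstable* if the set of its translates is Lyapunov unstable in $L^2$. Our results are as follows.

**Theorem 1.** *Let $\beta=1$, $c\in\mathbb R$, and $(\alpha,\gamma,\Gamma)=\varepsilon(\hat\alpha,\hat\gamma,\hat\Gamma)$. Put $\hat\rho=\hat\alpha-\hat\gamma k^2$ and $F(d)=\hat\Gamma/d^2+\frac57\hat\gamma\sigma$. Assume that*

$$\inf_{d>d_0}F<\hat\alpha<\hat\Gamma,\qquad (\hat\Gamma-\hat\rho)^2>\hat\rho\,\hat\Gamma(c+k^2)^2\quad\text{for all real }k. \tag{5}$$

*Then $F(d)=\hat\alpha$ has exactly two roots $d_1<d_2$ in $(d_0,\infty)$. For all small $\varepsilon>0$, locally uniformly in the hatted parameters, system (2) has two pulses with $d=d_j+O(\varepsilon^2)$, which tend to the solitons (3) as $\varepsilon\to0$. The faster pulse is stable and the slower one is unstable. For every $c$, conditions (5) hold on a nonempty open set.*

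**Theorem 2.** *Let $\beta\ge0$, $c\le0$ and $\Gamma>0$ be arbitrary, and put*

$$\alpha_0=\frac{\Gamma}{d_0^2},\qquad \gamma_0=\frac{\Gamma^3}{d_0^4}+\frac{14\,\Gamma\,(\beta+\Gamma^2/d_0^3)}{5d_0(1+d_0^2)}. \tag{6}$$

*For $\gamma<\gamma_0$ close to $\gamma_0$ there is a continuous threshold $\alpha_f(\gamma)<\alpha_0$ such that system (2) has two small pulses whenever $\alpha_f<\alpha<\alpha_0$. The faster pulse is stable and the slower one is unstable. In particular, for $\beta=c=0$,*

$$\alpha_0=\Gamma,\qquad\gamma_0=\frac{12}{5}\Gamma^3,\qquad 1-\frac{\alpha_f}{\Gamma}\sim\frac{625}{24528}\Big(\frac{12}{5}-\frac{\gamma}{\Gamma^3}\Big)^2. \tag{7}$$

By the symmetries noted above, **stable pulses therefore exist for every real $\beta$ and $c$**, on a nonempty open set of $(\alpha,\gamma,\Gamma)$.

In section 2 we find the stability condition for the background and a Lyapunov functional for it. The pulses are constructed in section 3, with one expansion deferred to the appendix. In section 4 we locate their spectrum, using the exponential weights of Pego and Weinstein [5], a comparison of rescaled resolvents as in Refs. [6], and an extension of Martel's virial identity [7] to two components. In section 5 we obtain (4) by combining the Lyapunov functional with a decomposition due to Mizumachi [8].

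## 2. The stability of the zero background

In a frame moving with velocity $s$, the linear part of system (2) is $A_0(\partial_x)$, where

$$A_0(\mu)=\mu N(\mu),\qquad N(\mu)=\begin{pmatrix}s-\alpha\mu-\beta\mu^2-\gamma\mu^3&1\\1&d+\Gamma\mu\end{pmatrix}.$$

Let $\rho=\alpha-\gamma k^2$. Up to the shift $isk$, the eigenvalues of $A_0(ik)$ solve

$$(\lambda-i\beta k^3-\rho k^2)(\lambda+ick+\Gamma k^2)+k^2=0.$$

By the Hurwitz criterion, both roots of $\lambda^2+a_1\lambda+a_0$ have negative real parts exactly when $\operatorname{Re}a_1>0$ and

$$(\operatorname{Re}a_1)^2\operatorname{Re}a_0+\operatorname{Re}a_1\operatorname{Im}a_1\operatorname{Im}a_0>(\operatorname{Im}a_0)^2.$$

Hence a wave number $k\neq0$ is damped if and only if

$$\rho<\Gamma,\qquad(\Gamma-\rho)^2(1-k^2\rho\Gamma)>\rho\Gamma(c+\beta k^2)^2. \tag{8}$$

We call the background *strictly stable* if (8) holds for all real $k$. At $k=0$ the condition means

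$$\alpha<\Gamma\min(d_0^2,d_0^{-2}). \tag{9}$$

It is automatic when $\rho\le0$. By compactness, (5) therefore implies strict stability for small $\varepsilon$.

For Theorem 2, suppose that

$$\beta\ge0,\quad c\le0,\quad \alpha\le\alpha_0,\quad \gamma\ge\max(\Gamma^3/d_0^4,\ \beta\Gamma/d_0^3). \tag{10}$$

Since $d_0\ge1$, the last inequality holds for all $\gamma$ near $\gamma_0$. Let $\rho=z\alpha_0$ with $0<z<1$. Then $\gamma k^2\le\alpha_0(1-z)$, so that $k^2\rho\Gamma\le z(1-z)$. Both $\beta k^2$ and $-c=d_0-1/d_0$ lie in $[0,d_0-z/d_0]$. Consequently,

$$\frac{(\Gamma-\rho)^2(1-k^2\rho\Gamma)}{\rho\Gamma}\ge\Big(d_0-\frac z{d_0}\Big)^2\frac{1-z+z^2}{z}>(c+\beta k^2)^2.$$

Thus (10) gives strict stability if $\alpha<\alpha_0$. If $\alpha=\alpha_0$, every $k\ne0$ is still damped.

We next show that strict stability yields a Lyapunov functional, by a compensating-matrix construction in the manner of Ref. [9]. For small $k$,

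$$A_0(ik)=ikN(0)-k^2D+O(k^3),\qquad D=\operatorname{diag}(-\alpha,\Gamma).$$

The symmetric matrix $N(0)$ has distinct eigenvalues, with eigenvectors $(d_0,-1)$ and $(1,d_0)$. In this basis the diagonal entries of $D$ are positive, by (9). Choose a real skew matrix $\Sigma$ so that $[\Sigma,N(0)]$ cancels the off-diagonal entries of $2D$. Then, near $k=0$, the Hermitian matrix $S=I+ik\Sigma$ satisfies

$$SA_0+A_0^*S\le-C^{-1}k^2\operatorname{diag}(1+k^2,1).$$

Near any $k\ne0$ the same inequality holds with a positive solution of the Lyapunov matrix equation. For large $|k|$ it holds with $S=I$. A partition of unity produces a positive $S(k)$ for which it holds everywhere, with

$$S-I\in C_c^\infty,\qquad S(0)=I,\qquad S(-k)=\overline{S(k)}.$$

Regard $S$ as a Fourier multiplier. Put $e_1=(1,0)^T$ and $\mathcal D(W)=\|W'\|^2+\|W_1''\|^2$. For real $W=(W_1,W_2)$ we obtain

$$\langle SW,A_0W\rangle\le-C^{-1}\mathcal D(W),\qquad |\langle SW,e_1W_1W_1'\rangle|\le C\|W\|\,\mathcal D(W). \tag{11}$$

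The second bound follows from $\int W_1^2W_1'=0$ and $\|(S-I)W\|_{L^\infty}\le C\|W'\|$. Hence every solution $V$ of the nonlinear system (2) with small $\|V(0)\|$ satisfies

$$\sup_{t\geq0}\|V\|^2+\int_0^\infty\mathcal D(V)\,dt\le C\|V(0)\|^2. \tag{12}$$

## 3. The perturbation theory for the pulse profiles

A pulse $\Phi=(\phi,\psi)$ with $d>d_0$ is determined by $\psi=-(d+\Gamma\partial)^{-1}\phi$ and

$$p(\partial)\phi+\tfrac12\phi^2=0,\qquad p(\mu)=-s+\alpha\mu+\beta\mu^2+\gamma\mu^3+\frac1{d+\Gamma\mu}. \tag{13}$$

The coefficients of $\mu^2$ and $\mu^3$ in the Taylor series of $p$ are

$$B=\beta+\Gamma^2/d^3,\qquad G=\gamma-\Gamma^3/d^4.$$

Thus the lossy field generates an effective dispersion $B>0$ even when $\beta=0$. Set

$$\kappa=\sqrt{\frac\sigma B},\quad \theta=\frac{\Gamma^2}{d^3B},\quad h=\frac{\Gamma\kappa}d,\quad g=\frac{G\kappa}B,\quad \alpha=\frac\Gamma{d^2}+B\kappa q.$$

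With $\phi=\sigma U(X)$ and $X=\kappa x$, Eq. (13) becomes exactly

$$P(\partial)U+\tfrac12U^2=0,\qquad P(\nu)=-1+q\nu+\nu^2+g\nu^3+\frac{\theta h^2\nu^4}{1+h\nu}. \tag{14}$$

We solve it for $(U,q)$, with $\theta\in[0,1]$ and small $g,h\ge0$.

At $q=g=h=0$ a solution is $Q=3\,\mathrm{sech}^2(X/2)$. For $L=-\partial^2+1-Q$ and $\tilde Q=Q+\frac12XQ'$, one has

$$\ker L=\operatorname{span}Q',\quad L\tilde Q=-Q,\quad\|Q\|^2=24,\quad\langle\tilde Q,Q\rangle=18,\quad\|Q'\|^2=\tfrac{24}5.$$

It is classical that $\langle Lf,f\rangle\ge0$ for $f\perp Q$, with equality only for multiples of $Q'$.

For small $q,g,h$ there is a uniform bound

$$|P(\nu)|\ge C^{-1}(1+|\nu|^2),\qquad|\operatorname{Re}\nu|\le\tfrac12. \tag{15}$$

For bounded $\nu$ it follows from $P\to\nu^2-1$. For large $|k|$, where $k=\operatorname{Im}\nu$, we have

$$P/\nu^2=1-\theta+i(g+\theta h)k+\frac\theta{1+ihk}+O(g+h+|k|^{-1}).$$

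If $|hk|\le1$, the real part of the main term is at least $\frac12$. Otherwise the real part is at least $1-\theta$, and the imaginary part has modulus at least $\theta/2$. This proves (15).

Let $\mathcal Y^j=\{f:\cosh(X/2)f\in H^j\}$. By (15), both $P^{-1}$ and $\partial_qP^{-1}$ map $\mathcal Y^j$ to $\mathcal Y^{j+1}$, and they are continuous in the parameters in operator norm. Consider $U+\frac12P^{-1}U^2=0$ in $\mathcal Y^1$, with $U\perp Q'$. Its linearization at the unperturbed solution is

$$(\dot U,\dot q)\mapsto(1-\partial^2)^{-1}(L\dot U-\dot qQ'),$$

which is an isomorphism. The implicit function theorem gives a locally unique continuous solution $(U,q)$.

Since $P^{-1}$ is smoothing, $U$ is continuous in the parameters in every $\mathcal Y^j$, and the linearization is uniformly invertible in every $\mathcal Y^j$. All parameter derivatives of $P^{-1}$ are multipliers of polynomial growth. Successive difference quotients therefore converge in each $\mathcal Y^j$, so $(U,q)$ is smooth in $(\theta,g,h)$ up to the boundary of the parameter set. In the appendix we derive

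$$q=\frac57g-\frac{1620}{2401}g^3+\frac{85}{49}\theta h^2g+\theta h^3+O\big((g+h)^4\big). \tag{16}$$

Thus a pulse with relative velocity $d$ exists when the gain takes the value

$$\alpha=\alpha_*(d):=\Gamma/d^2+B\kappa\,q(\theta,g,h). \tag{17}$$

The pulse and its derivatives are $O(e^{-\kappa|x|/2})$.

**Weak gain and loss.** In the setting of Theorem 1, Eqs. (16) and (17) give $\alpha_*/\varepsilon=F+O(\varepsilon^2)$ in $C^1$ on compact subsets of $d>d_0$. The equation $F=\hat\alpha$ is the cubic of Ref. [2].

The function $d^3F'=\frac57\hat\gamma(d^3+d)-2\hat\Gamma$ is increasing. Also $F(d_0)>\hat\alpha$ by (9), and $F\to\infty$ as $d\to\infty$. Hence there are exactly two roots, with $F'(d_1)<0<F'(d_2)$. They persist as roots of (17), with the same signs of $\alpha_*'$.

At either root $\hat\Gamma/d^2<\hat\alpha$. By (9), $d>\max(d_0,1/d_0)$, that is, $d-1/d>|c|$. It follows that $4\sigma d<8(d^2-1)$, and so

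$$\Delta:=3(1+d^2)^2-4\sigma d>0. \tag{18}$$

This says that the soliton's momentum increases with its velocity. The same factor appears in the adiabatic equation of Ref. [3].

To satisfy (5) for a given $c$, take $\hat\gamma=1$, $\hat\Gamma=\hat\alpha^3/4$, and $\hat\alpha$ large. Then $F(\hat\alpha)=\frac{27}{28}\hat\alpha+O(1)<\hat\alpha$. On $0\le k^2\le\hat\alpha$,

$$\hat\rho(c+k^2)^2\le\big(\tfrac4{27}+o(1)\big)\hat\alpha^3,\qquad(\hat\Gamma-\hat\rho)^2/\hat\Gamma=\big(\tfrac14+o(1)\big)\hat\alpha^3.$$

Thus (5) holds, and it persists under small changes of the parameters.

**Small amplitude.** In the setting of Theorem 2, put $\xi=\ln(d/d_0)$, so that $g,h=O(\xi^{1/2})$. With $m=g/h=Gd/(B\Gamma)$, Eq. (16) gives

$$\frac{\alpha_*}\Gamma=\frac1{d^2}+\frac57\frac md\,\sigma+\Big(\theta^2+\frac{85}{49}m\theta^2-\frac{1620}{2401}m^3\theta\Big)\sigma^2+O(\xi^{5/2}).$$

The remainder is smooth in $(\kappa,\gamma)$ and is $O(\kappa^5)$, so its estimate may be differentiated twice in $\xi$. Let $n=1+d_0^2\ge2$. Using

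$$d_0\sigma=n\xi+\tfrac12(n-2)\xi^2+O(\xi^3),\qquad\partial_\xi(m/d)=\theta(4+3m)/d,$$

we find

$$\alpha_*/\alpha_0=1+b_1\xi+b_2\xi^2+O(\xi^{5/2}),\qquad b_1=\tfrac57mn-2.$$

Here $m$ and $\theta$ are now evaluated at $d_0$. The coefficient $b_1$ increases with $\gamma$ and vanishes at $m=14/(5n)$, which is the value $\gamma_0$ in (6). At that point

$$b_2=3-\frac2n+\theta\Big(\frac{20n}7+6-\frac{2592}{175n}\Big)+\theta^2\Big(n^2+\frac{34n}7\Big)>0, \tag{19}$$

since each of the three coefficients is positive for $n\geq2$.

For $\gamma$ near $\gamma_0$, the function $\alpha_*$ is therefore strictly convex in $\xi$ on a fixed interval $[0,\xi_0]$. If $\gamma<\gamma_0$, it decreases from $\alpha_0$ to a minimum

$$\alpha_f=\alpha_0\Big[1-\frac{b_1^2}{4b_2}\big(1+o(1)\big)\Big],$$

and returns to $\alpha_0$ at $\xi\sim|b_1|/b_2$. Each $\alpha\in(\alpha_f,\alpha_0)$ thus gives two pulses, with $\alpha_*'<0$ for the slower and $\alpha_*'>0$ for the faster. For $\beta=c=0$ we have $n=2$, $\theta=1$, $b_1=\frac{10}7(\gamma/\Gamma^3-\frac{12}5)$ and $b_2=\frac{3504}{175}$, which yields (7).

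## 4. The spectrum of the solitary pulses

The linearization about a pulse is $AW=A_0W-e_1(\phi W_1)'$. We consider it in the space $L^2_a$ with norm $\|W\|_a=\|e^{ax}W\|$, where $a=\kappa/4$. It suffices to treat arbitrary sequences of the above pulses of two types:

- **(i)** $\beta=1$, the coefficients $\alpha,\gamma,\Gamma$ tend to zero, and $d$ tends to a limit which exceeds $d_0$ and satisfies (18).
- **(ii)** $\beta\geq0$, $c\le0$ and $\Gamma$ are fixed, $\gamma\to\gamma_0$, $d\downarrow d_0$, and $\alpha<\alpha_0$.

In both cases $U\to Q$. We shall show that, for some $b>0$ and far enough along the sequence, the spectrum in $\operatorname{Re}\lambda\ge-b\sigma\kappa$ consists of $0$ and the real eigenvalue

$$\lambda_*=-\frac{4\sigma\kappa^2d^4}{5\Delta}\,\alpha_*'(d)\,\big(1+o(1)\big). \tag{20}$$

Moreover, $0$ is algebraically simple if $\alpha_*'\neq0$.

**Reduction to a scalar operator.** Put $R=(\lambda-A_0(\mu))^{-1}$, $\lambda=\sigma\kappa\Lambda$, $\mu=\kappa\nu$, and $K(\Lambda,\nu)=\sigma\mu R_{11}$. With $r=\sigma/d$, direct calculation gives

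$$\frac1K=P(\nu)+\frac\Lambda\nu\Big[1+\frac1{d^2(1+h\nu)(1+h\nu-r\Lambda/\nu)}\Big]. \tag{21}$$

Where $R$ exists, $R(\lambda-A)$ is triangular, with diagonal entries $I$ and

$$T(\Lambda)=I+K(\Lambda,\partial)\,U\quad\text{on }L^2_{1/4}.$$

Let $K_\infty$ be the limit of (21), obtained by setting $P=\nu^2-1$ and $h=0$ and taking the limiting values of $d$ and $r$. We first prove that $R$ exists and that $K\to K_\infty$ uniformly on

$$\operatorname{Re}\nu=-\tfrac14,\qquad\operatorname{Re}\Lambda\ge-b.$$

Write $\mu=ik-a$. In case (i), the Hermitian part of $A_0(\mu)$ is at most

$$-a\begin{pmatrix}s-a^2+3k^2&1\\1&d\end{pmatrix}+o(1)\operatorname{diag}(1+k^2,1). \tag{22}$$

Since $s-a^2-1/d=\sigma-a^2$ has a positive limit, we get $|R|\le C$ and $|R_{11}|\le C/(1+k^2)$ for small $b$. Thus $|K|\le C/|\nu|$. For bounded $\nu$, convergence uniformly in $\Lambda$ follows from the resolvent identity.

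In case (ii), fix a small $k_0>0$. By (10), the limiting matrix $A_0(ik)$ has only damped eigenvalues for $|k|\ge k_0$. For large $|k|$ the Hermitian part of $A_0(\mu)$ is at most $-k^2/C$. Hence $K=O(\sigma)$ for $|k|\ge k_0$, while $K_\infty=O(\kappa)$ there.

For $|\mu|\le2k_0$, the matrix $N(\mu)$ has uniformly separated eigenvalues, because those of $N(0)$ tend to $0$ and $d_0+1/d_0$. Let $\lambda_1(\mu),\lambda_2(\mu)$ be the corresponding analytic eigenvalues of $A_0$. Then

$$R_{11}=\frac{\pi_1(\mu)}{\lambda-\lambda_1}+\frac{\pi_2(\mu)}{\lambda-\lambda_2},\qquad\pi_1(0)\to J_0:=\frac{d_0^2}{1+d_0^2},$$

where the $\pi_j$ are analytic and uniformly bounded. Stability of the background gives $\operatorname{Re}\lambda_j(ik)\le0$. As $\operatorname{Re}\lambda_2'\ge1$ for small $k_0$, we have $\operatorname{Re}\lambda_2(ik-a)\le-a$. The second fraction therefore contributes $O(\sigma/\kappa)=O(\kappa)$ to $K$.

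Next, $\det N=-(d+\Gamma\mu)p$ implies

$$\lambda_1=-\mu\,p(\mu)J(\mu),\qquad J=\mu(d+\Gamma\mu)/\lambda_2,\qquad J(0)\to J_0.$$

The Taylor coefficients of $\lambda_1$ are real. Since $\alpha-\Gamma/d^2=O(\kappa^2)$, the first three are $J(0)B\kappa^2$, $O(\kappa^2)$ and $-J(0)B+O(\kappa^2)$. The remainder has derivative $O(|\mu|^3)$. Thus

$$\operatorname{Re}\lambda_1(ik-a)-\operatorname{Re}\lambda_1(ik)=-J(0)Ba(\kappa^2-a^2+3k^2)+O\big(a(\kappa+k_0)|\mu|^2\big).$$

For small $k_0$ it follows that $\operatorname{Re}\lambda_1(\mu)\le-C^{-1}\sigma\kappa(1+|\nu|^2)$. The first fraction contributes $\nu\pi_1/(\Lambda+\nu PJ)$ to $K$. For small $b$ this is bounded by $C/|\nu|$, and for bounded $\nu$ it tends to $K_\infty$ uniformly in $\Lambda$. The convergence is proved.

Consequently, $T\to T_\infty=I+K_\infty Q$ in operator norm, uniformly in the half-plane. The operator $K_\infty Q$ is compact, is analytic in $\Lambda$, and tends to zero as $|\Lambda|\to\infty$.

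**Absence of nonzero eigenvalues in the limit.** We show that $T_\infty$ is invertible for $\operatorname{Re}\Lambda\ge0$, $\Lambda\neq0$. In case (ii), $r=0$, and a null vector solves $\Lambda u=J_0\partial Lu$. This is excluded by the theorem of Ref. [5] that $\partial L$ has no nonzero eigenvalue with nonnegative real part in $L^2_{1/4}$.

In case (i), a null vector gives a solution $Y=(u,v)$, lying in $L^2_{1/4}$ with all its derivatives, of

$$\Lambda Y=\partial\mathcal LY,\qquad\mathcal L=\begin{pmatrix}L&0\\0&0\end{pmatrix}+\frac1{\sigma d}\begin{pmatrix}1&d\\d&d^2\end{pmatrix}. \tag{23}$$

This is a fourth-order ordinary differential system whose coefficients converge exponentially at infinity. In the conservative limit, estimate (22) applies to every smaller positive weight. Hence no spatial exponent lies in $-\frac14\le\operatorname{Re}\nu<0$.

An imaginary exponent $ik$ satisfies $\Lambda=ikn_j(k)$, where $n_1,n_2$ are the eigenvalues of the symbol of $\mathcal L$ at infinity. They are positive, distinct and nondecreasing in $k^2$. Such exponents therefore occur only for $\operatorname{Re}\Lambda=0$, and they are simple. By the standard asymptotic theory of linear systems, $Y$ decays exponentially at both ends, except possibly for two harmonic waves at $-\infty$ when $\operatorname{Re}\Lambda=0$.

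Suppose that $\operatorname{Re}\Lambda>0$. Pairing (23) with $\mathcal LY$ and with $(Q,-Q/d)$ gives

$$\langle\mathcal LY,Y\rangle=0,\qquad\langle u+dv,Q\rangle=(1+d^2)\langle u,Q\rangle.$$

Write $u=u_\perp+\langle u,Q\rangle\tilde Q/18$, so that $u_\perp\perp Q$. The Cauchy–Schwarz inequality yields

$$0=\langle Lu,u\rangle+\frac{\|u+dv\|^2}{\sigma d}\ge\langle Lu_\perp,u_\perp\rangle+\frac\Delta{72\sigma d}|\langle u,Q\rangle|^2.$$

By (18), $u$ is a multiple of $Q'$, and then $u+dv=0$. Thus $\mathcal LY=0$ and $Y=0$.

Suppose that $\operatorname{Re}\Lambda=0$, and put $W=\mathcal LY$. By (23), the flux $\frac12|W|^2+\operatorname{Re}(\Lambda\bar u'u)$ is constant in $X$. It vanishes at $+\infty$. A harmonic wave at $-\infty$ contributes $\frac12|W|^2+k^2n_j|u|^2$, evaluated on that wave, to the mean value of the flux. These contributions are positive, so the waves are absent and $W$ decays at both ends.

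Now multiply $\Lambda W=\mathcal LW'$ by $\tanh(X/2)\overline W$, integrate, and take the real part. We use $\tanh(X/2)=-Q'/Q$, whose derivative is $Q/6$, and obtain

$$0=\frac14\int\Big[Q|W_1'|^2+\big(2Q-\tfrac56Q^2\big)|W_1|^2\Big]+\frac1{12\sigma d}\int Q\,|W_1+dW_2|^2.$$

Since $(QQ')'=2Q^2-\frac56Q^3$, the first integral equals $\int Q^3|(W_1/Q)'|^2$, as in Ref. [7]. The coupling term has the same sign. Hence $W$ is a multiple of $(Q,-Q/d)$, so that $\Lambda W=\mathcal LW'=0$. Again $Y=0$.

After decreasing $b$, we conclude that $T(\Lambda)$ is invertible in $\operatorname{Re}\Lambda\ge-b$ outside a small fixed disc about the origin.

**The two small eigenvalues.** The operator $T_\infty(0)=(1-\partial^2)^{-1}L$ has kernel spanned by $Q'$ and adjoint null vector $\Xi_\infty=(1-\partial^2)Q'$. As $\langle\Xi_\infty,Q'\rangle>0$, the problem

$$T(\Lambda)w=E(\Lambda)Q',\qquad\langle w-U',Q'\rangle=0$$

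has a unique analytic solution $(w,E)$ in the disc. The scalar function $E$ is real on the real axis and converges uniformly to its limiting counterpart $E_\infty$. By this Lyapunov–Schmidt reduction, $T^{-1}$ is singular exactly at the zeros of $E$, with poles of the same orders and one-dimensional kernels. Translation invariance gives $E(0)=0$ and $w(0)=U'$.

On $L^2_{1/4}$ the operator $\partial^{-1}$ is bounded, and (21) gives

$$K_\infty^{-1}T_\infty=-L+(1+d^{-2})\Lambda\partial^{-1}+\sigma d^{-3}\Lambda^2\partial^{-2}+O(\Lambda^3).$$

Applied to $Q'-(1+d^{-2})\Lambda\tilde Q$, this produces $\Lambda^2f+O(\Lambda^3)$, where

$$f=\partial^{-1}\big[\sigma d^{-3}Q-(1+d^{-2})^2\tilde Q\big],\qquad\langle Q',f\rangle=6\Delta/d^4.$$

Since $K_\infty(0,\partial)=-(1-\partial^2)^{-1}$, it follows that

$$E_\infty(\Lambda)\langle\Xi_\infty,Q'\rangle=-6\Delta d^{-4}\Lambda^2+O(\Lambda^3). \tag{24}$$

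Here $\Delta>0$ in case (ii) as well, because $\sigma\to0$. By Rouché's theorem, $E$ has exactly two zeros in the disc, namely $0$ and a real $\Lambda_*\to0$.

Let $\Xi\to\Xi_\infty$ be the adjoint null vector of $T(0)$. Then $E'(0)\langle\Xi,Q'\rangle=\langle\Xi,T'(0)U'\rangle$. Equations (14) and (21) give

$$T'(0)U'=P^{-1}\big[1+d^{-2}(1+h\partial)^{-2}\big]U.$$

Differentiating (13) along the branch (17), and expressing $\partial_d\phi$ in the variable $X$, gives the exact relation

$$T(0)\,\partial_d\phi=T'(0)U'-\kappa\alpha_*'P^{-1}U'.$$

Therefore

$$E'(0)\langle\Xi,Q'\rangle=\kappa\alpha_*'\langle\Xi,P^{-1}U'\rangle=-\tfrac{24}5\kappa\alpha_*'\big(1+o(1)\big).$$

On the other hand, $E'(0)=-\frac12\Lambda_*E_\infty''(0)(1+o(1))$. Comparison with (24) proves (20). If $\alpha_*'\ne0$, the resolvent of $A$ has a simple pole at $0$, so this eigenvalue is algebraically simple.

In both theorems, then, $\lambda_*<0$ for the faster pulse and $\lambda_*>0$ for the slower one.

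## 5. The nonlinear stability of the solitary pulses

We now fix the parameters, and constants may depend on them. System (2) is semilinear parabolic, and the momentum balance prevents blow-up of the $L^2$ norm. We use the following standard consequences. Solutions with $L^2$ data are global and depend smoothly on the data. Their Sobolev norms at time $t+1$ are bounded in terms of the $L^2$ norm at time $t$. If the difference of two solutions initially lies in $L^2_a$, it remains there and is continuous in time.

**The faster pulse.** Let $\Psi$ be the adjoint null vector of $A$, normalized by $\langle\Psi,\Phi'\rangle=1$. It lies in $L^2_{-a}$ together with its derivatives. Put $\mathcal V=H^2_a\times H^1_a$ and $\mathcal V'=H^{-2}_a\times H^{-1}_a$.

If $Z_t=AZ+H$, with $Z(0)=0$ and $\langle\Psi,H\rangle=0$, then, uniformly in $t_1$,

$$\sup_{[0,t_1]}\|Z\|_a^2+\int_0^{t_1}\|Z\|_a^2\,dt\le C\int_0^{t_1}\|H\|_{\mathcal V'}^2\,dt. \tag{25}$$

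Indeed, $M-A$ is coercive on $\mathcal V$ for a large constant $M$. The energy inequality proves (25) for the solution $Z^\flat$ of the equation with $A-M$ in place of $A$. The difference $Z-Z^\flat$ solves the original equation with forcing $MZ^\flat$, which is annihilated by $\Psi$. By section 4, the analytic semigroup $e^{tA}$ decays exponentially on that subspace. Young's inequality completes the proof of (25).

Take initial data $\Phi+W_0$ with $\|W_0\|=\delta$. Following Refs. [8], let $V$ be the solution of (2) with initial data $W_0$ alone. In the frame moving as $st+y(t)$, write the full solution as

$$\Phi+W=\Phi+V+Z,\qquad\langle\Psi,Z\rangle=0.$$

Then $Z\in L^2_a$, $Z(0)=0$ and $y(0)=0$. The implicit function theorem determines $y$ as long as $\|Z\|_a$ is small. The equation for $Z$ is

$$Z_t=AZ+\dot y(\Phi'+Z')-e_1f',\qquad f=\phi V_1+\tfrac12(V_1+W_1)Z_1.$$

The constraint gives

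$$\dot y\,\big(1-\langle\Psi',Z\rangle\big)=-\langle\Psi_1',f\rangle, \tag{26}$$

and ensures that the total forcing is annihilated by $\Psi$.

Work on the maximal interval on which $\|W\|+\|Z\|_a<\eta$, where $\eta$ is small and $\delta\ll\eta$. Put $\|V\|_{\rm loc}=\|\mathrm{sech}(ax)V\|$. Since $\phi=O(e^{-2a|x|})$ and $L^1\subset H^{-1}$,

$$|\dot y|+\|\dot y(\Phi'+Z')-e_1f'\|_{\mathcal V'}\le C\big(\|V\|_{\rm loc}+\eta\|Z\|_a\big). \tag{27}$$

In particular $|\dot y|\le C\eta$.

To control $\|V\|_{\rm loc}$, multiply the equation for $V$ by $\chi V$, where $\chi=1+\tanh(ax)$. Integration by parts gives

$$\frac d{dt}\int\chi|V|^2=-\int\chi'\,V\cdot\big(N(0)+\dot y\big)V+\frac23\int\chi'V_1^3+O\big(\mathcal D(V)+\mathcal D(V)^{1/2}\|V\|_{\rm loc}\big).$$

The matrix $N(0)$ is positive definite, because $d>0$ and $\det N(0)=\sigma d>0$. This expresses the fact that the pulse outruns both long-wave modes. By the Sobolev inequality, the cubic term is at most $C\delta(\|V\|_{\rm loc}^2+\mathcal D(V))$. With (12), we obtain $\int\|V\|_{\rm loc}^2dt\le C\delta^2$. Equations (25) and (27) now give, for small $\eta$,

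$$\sup\|Z\|_a^2+\int\big(\|Z\|_a^2+\|V\|_{\rm loc}^2+\dot y^2\big)dt\le C\delta^2. \tag{28}$$

The unweighted norm is estimated from

$$W_t=A_0W+\dot y(\Phi'+W')-e_1\big(\phi W_1+\tfrac12W_1^2\big)'.$$

Pair this equation with $SW$. We have $\langle SW,W'\rangle=0$. After one integration by parts, the terms containing the pulse are bounded by

$$C\|W'\|\big(|\dot y|+\|\phi W_1\|\big)\le C\mathcal D(W)^{1/2}\big(|\dot y|+\|V\|_{\rm loc}+\|Z\|_a\big).$$

The remaining terms are covered by (11). Using (28), we arrive at

$$\sup\|W\|^2+\int\mathcal D(W)\,dt\le C\delta^2. \tag{29}$$

For small $\delta$, estimates (28) and (29) keep $\|W\|+\|Z\|_a$ below $\eta/2$. They therefore hold for all time.

For $t\ge1$, all Sobolev norms of $V$ and $W$ are bounded, and so is $\dot y$. Hence $\mathcal D(V)$ and $\mathcal D(W)$ are Lipschitz in time. Being integrable, they tend to zero. The inequality $\|W\|_{L^\infty}^2\le2\|W\|\|W'\|$ shows that $W\to0$ uniformly, and likewise $V\to0$. Then $\|f\|_a\to0$, and (26) gives $\dot y\to0$. This proves (4).

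**The slower pulse.** We must check that the eigenfunction $Y\in L^2_a$ belonging to $\lambda_*>0$ lies in $L^2$. For $\lambda>0$, the polynomial $\det(\lambda-A_0(\mu))$ has no roots on $\operatorname{Re}\mu=0$, by section 2, or on $\operatorname{Re}\mu=-a$, by section 4. For large $\lambda$ its six roots obey $\gamma\mu^4\sim-\lambda$ or $\Gamma\mu^2\sim\lambda$, so none lies between these lines. By continuity, the same holds at $\lambda_*$.

The multiplier $\mu R(\lambda_*,\mu)e_1$ is thus bounded and analytic in the strip. Since $\phi Y_1\in L^2\cap L^2_a$, shifting the contour in $Y=-Re_1\partial(\phi Y_1)$ gives $Y\in L^2$.

By a theorem of Henry, Perez and Wreszinski [10], a $C^1$ curve of fixed points of a $C^2$ map of a Banach space is unstable if the derivative at one of its points has spectral radius greater than one. We apply it to the time-one map in the moving frame and to the translates of $\Phi$. The derivative has the eigenvalue $e^{\lambda_*}>1$, so the slower pulse is unstable. Theorems 1 and 2 are proved.

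## 6. Conclusion

We have proved that the stabilized KS system has asymptotically stable solitary pulses on the infinite line. In both regimes considered, stability is decided by the slope of a single curve: the stable pulse is the one for which the gain needed to sustain it increases with its velocity.

The mismatch $c$ may be arbitrary if the gain and loss are chosen suitably, so the cutoff found in Ref. [2] is not uniform in $\gamma$. The third-derivative term is not needed either, contrary to the conclusion of Ref. [3], because the lossy field supplies the effective dispersion $\Gamma^2/d^3$. For $\beta=c=0$, the stable pulses found here occupy a thin wedge issuing from $\alpha=\Gamma$, $\gamma=2.4\,\Gamma^3$. The example in Ref. [2] has $\gamma\approx15\,\Gamma^3$, so there is no conflict with that particular computation.

Both theorems are local in the parameters. We have not estimated the size of the neighborhoods, so we do not claim that they contain the values simulated in Ref. [2]. The full extent of the stability region and the stability of bound states remain open.

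## Appendix

Here we derive Eq. (16). Put $\epsilon=g+h$ and $\tau=\theta h^2$. Multiply (14) by $U'$ and by $U''$, and integrate. Using $U=Q+O(\epsilon)$ in every $\mathcal Y^j$ and $\|Q'''\|=\|Q'\|$, we find

$$q=g\frac{\|U''\|^2}{\|U'\|^2}+\theta h^3+O(\epsilon^4),\qquad\frac{\|U''\|^2}{\|U'\|^2}=\frac{\int UU'^2}{\int U'^2}-1+\tau+O(\epsilon^3). \tag{30}$$

It thus suffices to know $U$ to second order.

We use a stretched coordinate, a device familiar from homoclinic perturbation theory. Let $\zeta(0)=0$, $z=\tanh(\zeta/2)$, and

$$\hat U=(1+\ell)\,Q(\zeta(X)),\qquad\frac{d\zeta}{dX}=\sqrt\Omega,\qquad\Omega=1+\tfrac{12}7gz+\Omega_0+\Omega_2z^2,$$

where $\ell,\Omega_0,\Omega_2=O(\epsilon^2)$. Then $\hat U'=-z\sqrt\Omega\,\hat U$ and $\hat U''=\Pi\hat U$, with

$$\Pi=\tfrac12(3z^2-1)\Omega-\tfrac14z(1-z^2)\Omega_z.$$

For $q=5g/7$, the residual of (14) equals, up to $O(\epsilon^3)$ in every $\mathcal Y^j$, the product of $\hat U$ and

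$$\Pi-1+\tfrac32(1+\ell)(1-z^2)+g\sqrt\Omega\Big[\tfrac12(1-z^2)\Pi_z-z\big(\Pi+\tfrac57\big)\Big]+\tau\big(1-\tfrac{15}2z^2+\tfrac{15}2z^4\big).$$

The terms of order zero cancel. So do those of order one, the first-order part of $\Pi$ being $g(3z^3-\frac97z)$. The second-order part is

$$\tfrac12\Omega_0(3z^2-1)+\Omega_2(2z^4-z^2)+\tfrac32\ell(1-z^2)+g^2\big(-\tfrac9{14}+\tfrac{369}{49}z^2-\tfrac{141}{14}z^4\big)+\tau\big(1-\tfrac{15}2z^2+\tfrac{15}2z^4\big).$$

It vanishes for

$$\Omega_2=\tfrac{141}{28}g^2-\tfrac{15}4\tau,\qquad\Omega_0=-\tfrac{363}{196}g^2+\tfrac{11}4\tau,\qquad\ell=-\tfrac{37}{196}g^2+\tfrac14\tau.$$

The residual is now $O(\epsilon^3)$. A small translation makes $\hat U$ orthogonal to $Q'$. The uniform invertibility established in section 3 then shows that this translate differs from $U$ by $O(\epsilon^3)$.

The measure $\hat U'^2dX$ is proportional to $z^2(1-z^2)\sqrt\Omega\,dz$ on $[-1,1]$. With respect to the normalized weight $z^2(1-z^2)$, the variable $z^2$ has mean $\frac37$ and variance $\frac8{147}$. The odd part of $\sqrt\Omega$ does not contribute, and its $z^2$ coefficient, to second order, is $\omega_2=\frac{843}{392}g^2-\frac{15}8\tau$. Since $\hat U=3(1+\ell)(1-z^2)$,

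$$\frac{\int UU'^2}{\int U'^2}=3(1+\ell)\Big(\frac47-\frac8{147}\omega_2\Big)+O(\epsilon^3)=\frac{12}7-\frac{1620}{2401}g^2+\frac{36}{49}\tau+O(\epsilon^3).$$

Substitution into (30) gives (16).
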